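# A short proof of the Gallay–Mascia theorem on tumour invasion fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallay and Mascia proved that the reduced Gatenby–Gawlinski model has a unique, strictly monotone invasion front for every speed $c>0$. Their proof uses unstable manifolds, centre manifolds and stable foliations. We give a short, self-contained proof that needs only the basic existence, uniqueness and continuity theorems for ordinary differential equations. One argument covers all speeds and all parameters, including the borderline case $d=1$.

## 1. Introduction

The reduced Gatenby–Gawlinski model for healthy tissue $U$ and tumour tissue $V$ is
$$
\partial_tU=U(1-U-dV),\qquad \partial_tV=\partial_x\big((1-U)\partial_xV\big)+rV(1-V),
$$
where $d,r>0$. The diffusion degenerates at the healthy state $(1,0)$. A profile depending on $\xi=x-ct$ satisfies
$$
cU'+U(1-U-dV)=0,\qquad \big((1-U)V'+cV\big)'+rV(1-V)=0. \tag{1}
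$$

**Definition.** A *wave* of speed $c$ is a pair of continuous functions $U,V:\mathbb R\to[0,1]$, not identically $(1,0)$, such that

- $(1-U)V'\in L^2(\mathbb R)$,
- (1) holds in the sense of distributions,
- $(U,V)\to(1,0)$ as $\xi\to+\infty$.

The *propagation fronts* of [1, Definition 1.1] are the waves with a prescribed limit at $-\infty$. Neither smoothness nor monotonicity is assumed. In particular, the definition allows sharp fronts, which equal $(1,0)$ on a half-line.

**Theorem.** *Let $c,d,r>0$. Up to translation, there is exactly one wave of speed $c$. It is smooth, it satisfies $U'>0>V'$ on $\mathbb R$, and*
$$
(U,V)\to\big(\max(0,1-d),\,1\big)\qquad\text{as }\xi\to-\infty .
$$

### Previous results

Gallay and Mascia [1] proved existence, uniqueness and strict monotonicity of the front for every $c>0$. Their main result, Theorem 1.2, treats $d>1$. Their Theorem 1.3 treats $d<1$, where they also show that no front connects $(0,1)$ to $(1,0)$. The theorem above contains both statements.

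Their proof desingularizes (1) and shoots along the two-dimensional unstable manifold of the invaded state. It establishes monotonicity in the shooting parameter and studies two threshold values of that parameter, separately for $c<2\sqrt r$ and $c\ge2\sqrt r$. It then analyses a two-dimensional centre manifold at the healthy state, and further centre manifolds along a line of artificial equilibria.

I know of no other proof. Colson et al. [2] apply the same method to a related model. Cao, Griette, Li and Wang [3] use Schauder's theorem to construct fronts for the full three-component model, for $d>1$ and, in the present normalization, $c\ge2\sqrt r$. Muñoz-Hernández, Sovrano and Taddei [4] treat a different degenerate system by shooting, fixed points and centre manifolds.

### What is new

The contribution is the proof, which rests on three observations.

1. One convergent integral determines the behaviour at the healthy state and excludes sharp fronts (Lemma 2). This replaces the centre manifold analysis.
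2. Shooting *towards* the invaded state from ordinary initial points leaves only two ways to fail, and both are transversal. A linear barrier independent of $c$ then lets us pass to the limit (Section 3). No unstable manifold, monotonicity in the shooting parameter or case distinction is needed.
3. When two waves are compared at equal values of $V$, uniqueness follows from the sign of one product (Section 4).

There are two small by-products: the case $d=1$, left aside in [1], is included, and uniqueness requires no condition at $-\infty$.

Sections 2–4 contain the whole proof. Section 5, which is not needed for the theorem, recovers the expansions stated after the main theorem of [1].

**Credit for ingredients.** The variable $z$ below appears in [1] as a local coordinate at the healthy state. The quotient $U/(1-U)$ is also used there, as is the idea of deducing uniqueness from the fact that a ratio of two solutions tends to $1$. The connectedness argument is the simplest case of Ważewski's principle [5]. The passage from a convergent integral to an asymptotic equivalence is the Tauberian step familiar from Newman's proof of the prime number theorem [6]. Taking a monotone profile as the independent variable is classical for scalar fronts. No result from these sources is assumed.

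## 2. A first-order system

We watch the wave pass the point $x=0$. Put
$$
D(t)=1-U(-ct),\qquad v(t)=V(-ct),\qquad z(t)=\Big(V+\tfrac1c(1-U)V'\Big)(-ct). \tag{2}
$$
Where $D>0$, equations (1) become
$$
\dot D=(1-D)(dv-D),\qquad \dot v=\frac{c^2(v-z)}{D},\qquad \dot z=rv(1-v). \tag{S}
$$
We regard (S) as a smooth system on the half-space $\{D>0\}$. The quantities $p=v-z$ and $q=dv-D$ satisfy
$$
\dot p=\frac{c^2p}{D}-rv(1-v),\qquad \dot q=\frac{c^2d\,p}{D}-(1-D)q. \tag{3}
$$
Let
$$
\Omega=\{(D,v,z):\ 0<z<v<1,\ \ 0<D<\min(1,dv)\}.
$$
Two facts can be read off from (S).

**(a)** The sets $\{D=1\}$, $\{v=z=0\}$ and $\{v=z=1\}$ are invariant. A solution that meets one of them lies in it at all times.

**(b)** In $\Omega$ we have $\dot D,\dot v,\dot z>0$. The only equilibrium in $\overline\Omega\cap\{D>0\}$ is $E=(\min(1,d),1,1)$. Hence a solution that stays in $\Omega$ for all large $t$ converges to $E$.

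Call a solution of (S) on an interval $(T,\infty)$, with $-\infty\le T<\infty$, **admissible** if
$$
0<D\le1,\qquad 0\le v\le1,\qquad D(T+)=z(T+)=0 .
$$

**Lemma 1.** *An admissible solution lies in $\Omega$.*

*Proof.* If $p(t_0)<0$, then by (3) $p$ decreases from $t_0$ on. Thus $\dot v\le c^2p(t_0)<0$ for $t\ge t_0$, which contradicts $v\ge0$. So $p\ge0$.

A zero of $p$ would be a minimum. By (3) we would have $v=z\in\{0,1\}$ there, and hence everywhere by (a). But $z\equiv1$ contradicts $z(T+)=0$, and $v\equiv0$ gives $\dot D\le0$, which contradicts $D>0=D(T+)$. So $p>0$.

It follows in turn that $\dot v>0$, $0<v<1$, $\dot z>0$ and $z>0$. Also $D<1$, by (a).

Finally, (3) shows that $\dot q>0$ at every zero of $q$. So if $q(t_0)\le0$, then $q<0$ on $(T,t_0)$. This gives $\dot D<0$ there, again contradicting $D>0=D(T+)$. ∎

**Lemma 2.** *For an admissible solution, $T=-\infty$ and*
$$
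\frac vz\to1,\qquad \frac Dz\to\frac d{1+r}\qquad\text{as }t\downarrow T .
$$

*Proof.* By Lemma 1 and (b), $z$ increases from $0$ to $1$. We use it as the independent variable:
$$
D_z=\frac{1-D}{r(1-v)}\Big(d-\frac Dv\Big),\qquad 
v_z=\frac{c^2}{r(1-v)}\,\frac zD\,\Big(\frac1z-\frac1v\Big). \tag{4}
$$
For $0<z\le\frac12$, the quantity $1-v$ is bounded away from $0$. So $D_z$ is bounded there, and $D\le Cz$ for some $C$. The second equation now gives
$$
\int_0^{1/2}\Big(\frac1z-\frac1{v(z)}\Big)\,\mathrm dz\le\frac{rC}{c^2}\int_0^{1/2}v_z\,\mathrm dz<\infty ,
$$
where the integrands are positive.

Fix $\kappa>1$. If $v(a)\ge\kappa a$, then, since $v$ is increasing,
$$
\int_a^{\kappa a}\Big(\frac1z-\frac1{v(z)}\Big)\,\mathrm dz\ \ge\ \log\kappa-1+\frac1\kappa\ >0 .
$$
The left side tends to $0$ as $a\to0$. Hence $a<v(a)<\kappa a$ for all small $a$, which proves $v/z\to1$.

Since $D/z$ is bounded, the first equation in (4) now gives $rD_z+D/z=d+o(1)$, that is,
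$$
\big(z^{1/r}D\big)_z=\Big(\frac dr+o(1)\Big)z^{1/r}. \tag{5}
$$
Integrating from $0$ yields $D/z\to d/(1+r)$.

Lastly, as $t\downarrow T$ we have $\log z\to-\infty$, while its derivative $\dot z/z$ tends to $r$. This forces $T=-\infty$. ∎

**Lemma 3.** *Formulas (2) give a bijection between waves and admissible solutions.*

*Proof.* Let $(U,V)$ be a wave. By (1), the first and third equations of (S) hold on $\mathbb R$ in the sense of distributions. Their right sides are continuous, so $D$ and $z$ are $C^1$, after changing $z$ on a null set. Since $z$ is monotone, $z-v\in L^2$ and $v(-\infty)=0$, we have $z(-\infty)=0$.

Because $\dot D\ge-D$, the function $e^tD$ is nondecreasing. So $\{D>0\}=(T,\infty)$ for some $T\in[-\infty,\infty]$. For $t<T$ we have $D=0$, hence $v=0$ by the first equation, and $z=0$ by the third. The wave is nontrivial, so $T<\infty$. Whether $T$ is finite or not, $D(T+)=z(T+)=0$.

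On $(T,\infty)$, the definition of $z$ says that the weak derivative of $v$ is the continuous function $c^2(v-z)/D$. Thus $(D,v,z)$ is an admissible solution, and $T=-\infty$ by Lemma 2.

Conversely, an admissible solution is smooth. By Lemma 2 it is defined on $\mathbb R$ and tends to $(0,0,0)$ at $-\infty$. It therefore yields a nontrivial classical solution of (1) with limit $(1,0)$ at $\xi=+\infty$. The flux $(1-U)V'=-cp$ is bounded, and it is integrable because $V$ is bounded and monotone. So it lies in $L^2$. ∎

By Lemmas 1–3 and (b), every wave is smooth, satisfies $U'>0>V'$, and has the stated limit at $-\infty$. It remains to show that there is exactly one admissible solution up to translation.

## 3. Existence

**A barrier.** Fix $\theta\in(0,1)$ with $(1+r)\theta<d$. At a point of $\Omega$ where $D=\theta z$, we have $D<\theta v<v$. Therefore
$$
\dot D-\theta\dot z\ \ge\ (d-\theta-r\theta)\,v(1-v)>0 .
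$$
So the inequality $D\ge\theta z$ persists as long as a solution stays in $\Omega$.

**Shooting.** Fix $\varepsilon\in(0,\frac12)$. For $s\in[\varepsilon,1]$, solve (S) with $(D,v,z)(0)=(\theta\varepsilon,s,\varepsilon)$. Define
$$
\begin{aligned}
S_-&=\{s:\ \text{for some }t>0,\ \ v(t)<z(t)\text{ and }v<1\text{ on }[0,t]\},\\
S_+&=\{s:\ \text{for some }t>0,\ \ v(t)>1\text{ and }v>z\text{ on }[0,t]\}.
\end{aligned}
$$
These sets are disjoint, and they are open in $[\varepsilon,1]$ by continuous dependence. Moreover,
$$
\dot p<0\ \text{ if }\ 0<v=z<1,\qquad\qquad \dot v>0\ \text{ if }\ z<v=1. \tag{6}
$$
Thus $\varepsilon\in S_-$ and $1\in S_+$. By connectedness, some $s\in(\varepsilon,1)$ lies in neither set.

The corresponding solution starts in $\Omega$. While it stays there, $D\ge\theta\varepsilon$ and $z\ge\varepsilon$, so it remains in a compact subset of $\{D>0\}$ and can be continued. Suppose it reaches $\partial\Omega$ at a first time. At that time $D<1$ and $(v,z)\ne(1,1)$, by (a). Also $q>0$, because $\dot q\ge-q$ in $\Omega$. Only the two cases in (6) remain, and they would put $s$ in $S_-$ or $S_+$.

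Hence the solution stays in $\Omega\cap\{D\ge\theta z\}$ for all $t\ge0$. By (b), its component $z$ increases to $1$.

**The limit $\varepsilon\to0$.** Take $\varepsilon_n\to0$, and translate the solutions just found so that $z(0)=\frac12$. We obtain solutions $X_n=(D_n,v_n,z_n)$ and times $t_n<0$ such that $D_n(t_n)=\theta\varepsilon_n$ and
$$
X_n(t)\in K:=\overline\Omega\cap\{D\ge\theta z\}\qquad\text{for }t\ge t_n .
$$
The set $K$ is compact. Along a subsequence, $X_n(0)$ converges to a point with $D\ge\theta/2$. Let $X=(D,v,z)$ be the maximal solution of (S) with this initial value, defined on $(T,T')$.

Let $I\subset(T,T')$ be a compact interval containing $0$. By continuous dependence, $X_n$ extends to $I$ for large $n$ and converges to $X$ uniformly there. Since $\min_ID>0$ and $D_n(t_n)\to0$, the time $t_n$ lies to the left of $I$ for large $n$. Hence $X$ lies in $K$ on all of $(T,T')$.

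In particular, the components of $X$ are bounded and nondecreasing. So $T'=\infty$, and the limit $X(T+)\in K$ exists. If $D(T+)>0$, then maximality forces $T=-\infty$, and $X(T+)$ is an equilibrium. By (b) it is $E$, which is impossible because $z(T+)\le\frac12$.

Therefore $D(T+)=0$, and $0\le\theta z\le D$ gives $z(T+)=0$. So $X$ is admissible. ∎

## 4. Uniqueness

Along an admissible solution, $v$ increases from $0$ to $1$. Regard $D$ and $p$ as functions of $v\in(0,1)$. In this section, a prime denotes differentiation in $v$. From (S) and (3),
$$
\Big(\log\frac D{1-D}\Big)'=\frac{dv-D}{c^2p},\qquad 
\Big(\frac{p^2}2\Big)'=p-\frac r{c^2}\,v(1-v)D .
$$
Suppose that two admissible solutions are not translates of each other. Then their orbits are disjoint, so the functions
$$
A=\log\frac{D_1}{1-D_1}-\log\frac{D_2}{1-D_2},\qquad B=\frac{p_1^2-p_2^2}2
$$
have no common zero in $(0,1)$. Lemma 2 gives $D_i/v\to d/(1+r)$ as $v\to0$, and (b) gives $p_i\to0$ as $v\to1$. Hence
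$$
A(0+)=0,\qquad B(1-)=0. \tag{7}
$$
Subtracting the equations for the two solutions, we find
$$
c^2A'=-\frac{D_1-D_2}{p_1}-\frac{dv-D_2}{p_1p_2}\,(p_1-p_2),\qquad
B'=(p_1-p_2)-\frac r{c^2}\,v(1-v)(D_1-D_2). \tag{8}
$$
Here $D_1-D_2$ has the sign of $A$, and $p_1-p_2$ has the sign of $B$. By Lemma 1, $p_1$, $p_2$ and $dv-D_2$ are positive.

By (8), $A'B<0$ wherever $A=0$, and $AB'<0$ wherever $B=0$. So $AB$ has negative derivative at each of its zeros. It therefore has at most one zero, at which it passes from positive to negative. At least one of the following must hold.

- **$AB>0$ near $v=0$.** Then (8) gives $AA'<0$ there. So $A^2$ is positive and decreasing near $0$, which contradicts (7).
- **$AB<0$ near $v=1$.** Then (8) gives $BB'>0$ there. So $B^2$ is positive and increasing near $1$, which contradicts (7).

This proves uniqueness and completes the proof of the Theorem. ∎

## 5. Complement: the expansions at infinity

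**Proposition.** *Let $(U,V)$ be a wave and let $\gamma=r/c$. For some $\beta>0$, as $\xi\to+\infty$,*
$$
U=1-\beta e^{-\gamma\xi}+O(e^{-2\gamma\xi}),\qquad V=\beta\,\frac{1+r}d\,e^{-\gamma\xi}+O(e^{-2\gamma\xi}).
$$
*If $d>1$, put $\lambda=\frac12(\sqrt{c^2+4r}-c)$, $\mu=(d-1)/c$ and $\eta=\min(\lambda,\mu)$. Then, after a translation and for some $\alpha>0$, as $\xi\to-\infty$,*
$$
U=\alpha e^{\mu\xi}+O(e^{(\mu+\eta)\xi}),\qquad V=1-e^{\lambda\xi}+O(e^{(\lambda+\eta)\xi}).
$$

*Proof for $\xi\to+\infty$.* By (3), the positive function $w=p/z^2$ satisfies
$$
D\dot w=\Big(c^2-2D\,\frac{\dot z}z\Big)w-\frac Dz\cdot\frac{\dot z}z .
$$
As $t\to-\infty$, Lemma 2 shows that the bracket tends to $c^2$ and the last term is bounded. So there are $M$ and $t_1$ such that $\dot w>0$ whenever $t\le t_1$ and $w>M$. Hence $w\le\max(M,w(t_1))$ for $t\le t_1$, which means that $v=z+O(z^2)$.

The term $o(1)$ in (5) is then $O(z)$, so $D=\frac{d}{1+r}z+O(z^2)$. Finally, $\mathrm dt/\mathrm dz=1/(rz)+O(1)$ integrates to $z=be^{rt}+O(e^{2rt})$ with $b>0$. Since $rt=-\gamma\xi$, the claim holds with $\beta=bd/(1+r)$.

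*Proof for $\xi\to-\infty$.* We work in the variable $\xi$. Put $W=1-V$ and $\rho=(1-U)W'/W>0$. By (1),
$$
\rho'=rV-\frac{\rho^2+c\rho}{1-U}.
$$
Since $\lambda^2+c\lambda=r$, the function $\sigma=\rho-\lambda$ satisfies
$$
\sigma'+h\sigma=-g,\qquad h=\frac{\rho+\lambda+c}{1-U}\ge c,\qquad g=r\Big(\frac1{1-U}-V\Big).
$$
The function $g$ is positive and increasing, and $g=O(U+W)$ as $\xi\to-\infty$.

Wherever $\sigma>0$ we have $\sigma'\le-\sigma^2$, which would make $\sigma$ blow up at a finite point to the left. So $-\lambda<\sigma\le0$. As $\sigma$ is bounded, variation of constants from $-\infty$ gives $|\sigma|\le g/c$. Together with the first equation of (1), this yields
$$
\frac{W'}W=\lambda+O(U+W),\qquad \frac{U'}U=\mu+O(U+W). \tag{9}
$$
Since $U,W\to0$ at $-\infty$, (9) shows that both decay exponentially. The error terms are therefore integrable, so $e^{-\lambda\xi}W$ and $e^{-\mu\xi}U$ have finite positive limits. Translate so that the first limit is $1$, and call the second $\alpha$. The errors in (9) are now $O(e^{\eta\xi})$, and integrating (9) once more gives the expansions. ∎
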